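\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{\mathscr{F}}
\def\U{\mathscr{U}}
\def\V{\mathscr{V}}
\def\W{\mathscr{W}}
\def\M{\mathscr{M}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\alg{\operatorname{alg}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title{Ultrafilters and measures without idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming only the consistency of \textsf{ZF}, we construct a model of
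\textsf{ZF} with no idempotent ultrafilter on $\N$ in which Dependent
Choice and the \emph{Hahn--Banach Theorem} hold, and in which every filter
on $\N$ that belongs to $L(\R)$ extends to an ultrafilter. In this model the
equation $\U\oplus\V=\V$ has no solution in $\beta\N$.
\end{abstract}

\maketitle

\section*{Introduction}

Since the Galvin--Glazer proof of Hindman's Theorem, the idempotents of
$(\beta\N,\oplus)$ have been a basic tool of Ramsey theory (see \cite{hs}).
They are usually obtained from Zorn's Lemma, and one would like to know how
much choice they really need. M. Di Nasso and E. Tachtsis \cite{dt} showed
that the Ultrafilter Theorem for $\R$ is enough. It provides a function that
selects an ultrafilter above each filter on $\N$, and a transfinite iteration
of that function leads to an idempotent. E. Tachtsis \cite{ta} derived the
general Ellis--Numakura Lemma from the Boolean Prime Ideal Theorem.

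Both papers ask whether, in \textsf{ZF}, a non-principal ultrafilter on $\N$
already yields an idempotent one. (This is Question (6) in the arXiv version of
\cite{dt}.) D. Fern\'andez-Bret\'on, J. Navarro-Castillo and J. Soria-Rojas
\cite{fns} obtained a negative answer from a conjecture of A. Blass about
Solovay's model extended by a selective ultrafilter, a model whose
construction requires an inaccessible cardinal.

Here we give a negative answer by a different method, which needs no large
cardinal and which is compatible with a choice principle for arbitrary sets,
the Hahn--Banach Theorem \textsf{HB}. Recall that \textsf{HB} is the
real-valued analogue of the Ultrafilter Theorem: by \cite{lu}, it is equivalent
to the statement that every nontrivial Boolean algebra carries a finitely
additive probability measure.

\begin{maintheorem}
If \textsf{ZF} is consistent, then so is \textsf{ZF} together with all of the
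following:
\begin{enumerate}
\item the axiom of Dependent Choice \textsf{DC};
\item the Hahn--Banach Theorem;
\item every filter on $\N$ that belongs to $L(\R)$ extends to an ultrafilter;
\item every ultrafilter $\V$ on $\N$ contains a set $A$ such that
$A-n\notin\V$ for all $n\in\N$.
\end{enumerate}
\end{maintheorem}

By (1) and (3), every infinite set carries a non-principal ultrafilter. By (2),
every filter on every set extends to a measure, and there are translation
invariant means on $\N$. Nevertheless (4) excludes idempotent ultrafilters,
and indeed all recurrent points of $\beta\N$.

The proof does not classify the ultrafilters of the model. The idea is that an
ultrafilter which contains all the sets $2^n\N$ turns a suitably symmetric
random array of $0$'s and $1$'s into another array with the same symmetries. We
call such arrays \emph{replicas}. Any two replicas are either equal or
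independent. This rigidity allows us to build a measure algebra in which every
replica has a row equal to $1000\cdots$, and an idempotent cannot produce such
a row.

Several ingredients come from elsewhere. The dichotomy for replicas is an
instance of D. Rudolph's minimal self-joinings, and Lemma \ref{fresh} follows
the pattern of \cite{jr}. Averaging over automorphisms of a measure algebra to
obtain \textsf{HB} goes back to the random real models of D. Pincus and
R. Solovay \cite{ps}. Adding new rows to a symmetric array is a standard device
in the theory of exchangeability (see \cite{kal}).

We have not been able to decide whether the unrestricted Ultrafilter Theorem
for $\N$ yields an idempotent. In the last section we show that it does not
yield the selection function used in \cite{dt}.

\medskip
\section{Preliminary facts}

We write $\N=\{1,2,\ldots\}$ and $\omega=\{0,1,\ldots\}$. For $A\subseteq\N$
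and an ultrafilter $\V$, let
$$A-n=\{m\in\N\mid m+n\in A\},\qquad A_\V=\{n\in\N\mid A-n\in\V\},$$
so that $A\in\U\oplus\V$ if and only if $A_\V\in\U$. Filters are proper, and
$\textsf{UT}(X)$ states that every filter on $X$ extends to an ultrafilter.
All constructions take place in a ground model $V$ of \textsf{ZFC}.

A \emph{probability algebra} is a complete Boolean algebra with a strictly
positive, countably additive probability measure $\mu$. Its elements are called
\emph{events}. Subalgebras of probability algebras are always complete, and
group actions always preserve the measure. A \emph{$\Gamma$-algebra} is a
probability algebra with an action of the group $\Gamma$.

A \emph{real of $B$} is an element of $B^\omega$. We regard it both as a random
element of $2^\omega$ and as a $B$-name. An \emph{array in $B$} with set of rows
$R$ is a family $u=(u_i)_{i\in R}$ of reals of $B$. The event $\bv{u\in X}$ is
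defined in the obvious way for clopen $X\subseteq 2^{R\times\omega}$, and
$\bv{u=u'}$ is the infimum of the events $\bv{u_i(j)=u'_i(j)}$.

The following standard facts will be used without further mention (see
\cite{fr} for measure algebras).
\begin{itemize}
\item A Boolean algebra with a finitely additive probability measure $m$ has a
\emph{completion}, namely the probability algebra obtained by dividing out the
null elements and completing in the metric $m(a\triangle b)$. Automorphisms
that preserve $m$ act on the completion. Any probability algebra inside the
original algebra on which $m=\mu$ embeds in the completion as a subalgebra.
\item Two $\Gamma$-algebras $B,C$ with a common invariant subalgebra $D$ have a
relatively independent product $B\otimes_D C$, which is again a
$\Gamma$-algebra.
\item Locally finite groups are amenable. So they carry left invariant means,
and their actions by affine homeomorphisms on nonempty compact convex sets have
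fixed points.
\end{itemize}

A probability algebra is \emph{nowhere separable} if it is not separable below
any nonzero event. This is the case if it contains uncountably many independent
events of measure $1/2$. We need the following folklore form of homogeneity.

\begin{lemma}\label{local}
Let $\varphi$ be a formula with ordinal parameters, and let $y$ be a real of a
nowhere separable probability algebra $B$. Then
$\bv{L(\R)\models\varphi(y)}=\bv{y\in Z}$ for a Borel set $Z$ that depends only
on $\varphi$ and on the law of $y$.
\end{lemma}

\begin{proof}
Let $y'$ be a real with the same law in another such algebra $B'$. Collapse
$|B|$ and $|B'|$ to $\aleph_1$ by a countably closed forcing. No countable
sequences are added, so $B$ and $B'$ remain nowhere separable probability
algebras with the same reals. Hence the Boolean values of statements about
$L(\R)$ do not change.

By Maharam's Theorem \cite[\S\S331--333]{fr}, $B$ is now the product of the
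subalgebra generated by $y$ with the measure algebra of $2^{\omega_1}$, and
similarly for $B'$. The Boolean value in question is fixed by all automorphisms
of the second factor, so it has the form $\bv{y\in Z}$. There is a measure
preserving isomorphism $B\to B'$ sending $y$ to $y'$, so the same $Z$ works for
$y'$.
\end{proof}

A formula $\varphi(r,z)$ with ordinal parameters gives a \emph{definition} $F$
of a family of filters on $\N$, indexed by reals $z$. Namely,
$F_z=\{r\subseteq\N\mid L(\R)\models\varphi(r,z)\}$ if this is a filter, and
$F_z=\{\N\}$ otherwise. Every filter in $L(\R)$ is some $F_z$. By Lemma
\ref{local}, we can fix a \emph{set} $\Phi$ of definitions such that each
definition agrees with a member of $\Phi$ in all extensions by nowhere separable
probability algebras.

When a real $r$ is used as a subset of $\N$, its coordinate $0$ is ignored. For
subsets of $\N$ and for events, $x^1$ denotes $x$ and $x^0$ denotes its
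complement.

\begin{definition}
Let $B$ be nowhere separable, and let $D$ be a subalgebra. A \emph{table on
$D$} is a set $P$ of \emph{entries} $(F,z,r,b)$, where $F\in\Phi$, $z$ and $r$
are reals of $D$, and $b\in B$, with the following property. For any finitely
many entries $(F,z_i,r_i,b_i)$, $1\le i\le n$, with the same $F$, and any
$\varepsilon_i\in\{0,1\}$,
\begin{equation}\label{table}
\bv{\,z_1=\dots=z_n\ \text{ and }\
\N\setminus\textstyle\bigcap_i r_i^{\varepsilon_i}\in F_{z_1}}\ \wedge\
\textstyle\bigwedge_i b_i^{\varepsilon_i}\ =\ 0.
\end{equation}
The table is \emph{full} if it has an entry for every such triple $(F,z,r)$.
\end{definition}

An entry is meant to say that $b$ is the truth value of ``$r$ belongs to the
ultrafilter chosen above $F_z$''. Indeed, if $P$ is a full table on $B$, then by
\eqref{table}
\begin{equation}\label{name}
\dot\U_{F,z}\ =\ \{(r,b)\mid (F,z,r,b)\in P\}
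\end{equation}
is a name for an ultrafilter extending $F_z$.

\begin{remark}\label{transfer}
By Lemma \ref{local}, the first term of \eqref{table} belongs to $D$ and is
determined by the joint law of the $z_i$ and $r_i$. The rest of \eqref{table}
involves only finite Boolean operations. So tables are preserved by every
Boolean homomorphism into a nowhere separable probability algebra that preserves
the measure on $D$, whether or not it is countably additive on $B$.
\end{remark}

\medskip
\section{Replicas}

Let $R$ be a set of rows. A finite set $E\subseteq R$, a number $n$ and a
permutation of the finite set $2^{E\times 2^n}$ determine a homeomorphism of
$2^{R\times\omega}$: apply the permutation to each of the blocks
$$E\times[\,k2^n,(k+1)2^n),\qquad k\in\omega,$$
and leave the other rows alone. We say that this map \emph{involves only} the
rows in $E$. These maps form a locally finite group $G_R$, and $G_J$ is
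naturally a subgroup of $G_R$ when $J\subseteq R$. The group $G_R$ contains the
finitary permutations of rows. It also contains the map $t_{v,w}$ that adds row
$w$ to row $v$ modulo $2$.

\begin{definition}
Let $\Gamma\le G_R$ act on $B$. A \emph{$\Gamma$-replica} is an array $u$ in $B$
with rows $R$ such that $g\bv{u\in X}=\bv{u\in gX}$ for all $g\in\Gamma$ and all
clopen $X$.
\end{definition}

In other words, applying $g$ to the events that make up $u$ gives the array
$g^{-1}(u)$. In the next two lemmas, $I$ is infinite, $G_I$ acts on $B$, and
replicas are $G_I$-replicas. The word \emph{uniform} refers to the coin tossing
measure.

\begin{lemma}\label{indep}
Let $u^1,\ldots,u^m$ be replicas, and let $b\neq0$ be an invariant event on
which they are pairwise distinct. Then, conditionally on $b$, they are
independent and uniform.
\end{lemma}

\begin{proof}
Restrict the arrays to a window $E\times 2^n$. Conditionally on $b$, the law of
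the resulting $m$-tuple is invariant under all permutations of
$2^{E\times2^n}$. So all injective $m$-tuples are equally likely. As the window
grows, the probability that the tuple is injective tends to $1$, both for this
law and for the uniform law. Hence the total variation distance between the two
laws tends to $0$, and they agree on each fixed window.
\end{proof}

Taking $b=\bv{u\ne u'}$, we see that for any two replicas
\begin{equation}\label{onerow}
\bv{u=u'}=\bv{u_v=u'_v}\qquad\text{for every }v\in I.
\end{equation}

Given an invariant subalgebra $D$ and a row $v\in I$, let
$$\alg_D(u)\ =\ \sup\{\bv{u_v=y}\mid y\text{ is a real of }D\}.$$
The atoms of the conditional law of $u_v$ given $D$ can be listed by countably
many reals of $D$, and $\alg_D(u)$ is the event that $u_v$ is one of these
atoms. Identify $B$ with the first factor of $B\otimes_DB$, and use bars for the
second factor. Then $\alg_D(u)$ is the least event of $B$ above
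$\bv{u_v=\bar u_v}=\bv{u=\bar u}$. Therefore it is invariant and does not depend
on $v$.

\begin{lemma}\label{fresh}\
\begin{enumerate}
\item In the situation of Lemma \ref{indep}, suppose that $b$ is disjoint from
every $\alg_D(u^k)$. Then $\E[\one_b\, f(u^1,\ldots,u^m)\mid D]=0$ for every
continuous real function $f$ whose uniform integral is $0$.
\item If $D$ is generated by a directed family of invariant subalgebras $D_k$,
then $\alg_D(u)=\sup_k\alg_{D_k}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in $B\otimes_DB$. If $u^k_v=\bar u^l_v$, then almost surely $u^k_v$ is
an atom of the conditional law of $u^l_v$. Thus
$\bv{u^k=\bar u^l}\le\alg_D(u^k)$. It follows that the $2m$ replicas
$u^k,\bar u^l$ are pairwise distinct on $b\wedge\bar b$. By Lemma \ref{indep},
$$\big\|\E[\one_b f(u^1,\ldots,u^m)\mid D]\big\|_2^2\ =\
\E[\one_{b\wedge\bar b}\,f(u^1,\ldots,u^m)f(\bar u^1,\ldots,\bar u^m)]\ =\ 0.$$

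(2) Let $b$ be the complement of $\sup_k\alg_{D_k}(u)$. By (1) and martingale
convergence, $\E[\one_bf(u_v)\mid D]=0$ whenever $f$ has integral $0$. So,
conditionally on $b$, the row $u_v$ is uniform and independent of $D$. Hence
$b\wedge\alg_D(u)=0$. The other inequality is trivial.
\end{proof}

From now on $I$ is a fixed set of size $\aleph_1$, whose elements are the
\emph{free rows}. Let $W$ be a set disjoint from $I$ and partitioned into
\emph{batches}; its elements are the \emph{frozen rows}. Let $\Gamma(W)$ be the
group of those $g\in G_{I\cup W}$ whose only effect on the frozen rows is to
permute them within their batches. The new values of the free rows may depend on
the frozen rows. Thus $\Gamma(W)$ contains $G_I$, and it contains $t_{v,w}$ for
$v\in I$ and $w\in W$.

The restriction to $I$ of a $\Gamma(W)$-replica $u$ is a $G_I$-replica, and
$\alg_D(u)$ refers to this restriction. Equation \eqref{onerow} remains true for
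$\Gamma(W)$-replicas. To see this, pick $v'\in I\setminus\{v\}$. The event
$\bv{u_v=u'_v}=\bv{u_{v'}=u'_{v'}}$ is fixed by $t_{v,w}$, so on this event we
also have $u_v+u_w=u'_v+u'_w$, and hence $u_w=u'_w$. As before, it follows that
$\alg_D(u)$ is $\Gamma(W)$-invariant whenever $D$ is.

Let $e=(1,0,0,0,\ldots)\in2^\omega$.

\begin{definition}
A $\Gamma(W)$-algebra $D$ is \emph{marked} if, for every $\Gamma(W)$-algebra $C$
extending $D$ and every $\Gamma(W)$-replica $u$ in $C$,
$$\alg_D(u)\ \le\ \sup_{w\in W}\bv{u_w=e}.$$
\end{definition}

\begin{remark}\label{marked}
An invariant subalgebra $D_0$ of a marked algebra $D$ is marked: given
$C\supseteq D_0$, pass to $C\otimes_{D_0}D$.

Suppose next that a $\Gamma(W)$-algebra $D$ is generated by a directed family of
subalgebras $D_k$, where $D_k$ is a marked $\Gamma(W_k)$-algebra for some union
of batches $W_k\subseteq W$. Then $D$ is marked. This follows from Lemma
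\ref{fresh}(2), by restricting replicas to the rows $I\cup W_k$.
\end{remark}

\medskip
\section{Three ways of extending a system}

We will use $\aleph_1$ commuting groups of the form $\Gamma(W)$, so that each
set of the final model has a name fixed by one of them.

\begin{definition}
A \emph{system} consists of sets of frozen rows $W_\xi$ for $\xi<\omega_1$, an
action of $\Gamma=\bigoplus_{\xi<\omega_1}\Gamma_\xi$ on a probability algebra
$B$, where $\Gamma_\xi=\Gamma(W_\xi)$, an invariant subalgebra $D$, an invariant
table $P$ on $D$, and arrays $c^\xi$ in $D$, such that:
\begin{itemize}
\item[(S1)] $c^\xi$ is a $\Gamma_\xi$-replica, and it is fixed by $\Gamma_\eta$
for $\eta\ne\xi$;
\item[(S2)] for each $\xi$, every $b\in B$ has a \emph{$\xi$-support}, that is, a
countable set $S\subseteq I$ such that $b$ is fixed by all $g\in\Gamma_\xi$ that
leave every row in $S\cup W_\xi$ unchanged;
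\item[(S3)] every $b\in B$ is fixed by $\Gamma_\xi$ for all but countably many
$\xi$.
\end{itemize}
The system is \emph{good} if, for all $\xi$, the set $W_\xi$ is countable and
$D$ is a marked $\Gamma_\xi$-algebra.
\end{definition}

By (S1) and Lemma \ref{indep}, $B$ is nowhere separable.

An \emph{extension} of a system enlarges $B$, $D$ and $P$, may add batches to
the sets $W_\xi$, and extends the actions and the arrays $c^\xi$. We also
require that old events keep their supports, and that an old event fixed by the
old group $\Gamma_\xi$ is fixed by the new one. A chain of extensions has a
\emph{limit}, obtained by taking unions and completing the algebras. Every event
of the limit is approximated by a sequence of old events, so (S2) and (S3)
persist. By Remark \ref{marked}, so does the property that $D$ is marked.

\begin{example}\label{start}
Let each $W_\xi$ consist of one row $w_0$. Let $B=D$ be the measure algebra of
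$(2^{I\times\omega})^{\omega_1}$, and let $P=\emptyset$. Let $c^\xi$ be the
$\xi$-th coordinate array, with the constant row $c^\xi_{w_0}=e$ appended. The
group $\Gamma_\xi$ acts on the $\xi$-th coordinate, reading $e$ in row $w_0$.

This system is good. Indeed, let $u$ be a $\Gamma_\xi$-replica in an algebra
extending $B$. On $\bv{u=c^\xi}$ we have $u_{w_0}=e$. Let $b=\bv{u\ne c^\xi}$,
and apply Lemma \ref{indep} to $u$ and $c^\xi$ on the events $b\wedge a$, where
$a$ depends only on the other coordinates. This shows that, conditionally on
$b$, the row $u_v$ is uniform and independent of $B$. So $b\wedge\alg_B(u)=0$.
\end{example}

The first extension decides all the reals obtained so far.

\begin{proposition}\label{answer}
Every system has an extension with the same frozen rows in which $D'=B$ and $P'$
is a full table on $B$.
\end{proposition}

\begin{proof}
Adjoin freely to the Boolean algebra $B$ a generator $[F,z,r]$ for each
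$F\in\Phi$ and all reals $z,r$ of $B$. Put $g[F,z,r]=[F,gz,gr]$ for
$g\in\Gamma$. Let $P'$ consist of $P$ and of all the entries $(F,z,r,[F,z,r])$.
Let $\M$ be the set of finitely additive probability measures on the enlarged
algebra that extend $\mu$ and vanish on the left side of every instance of
\eqref{table} for $P'$. This set is compact, convex and $\Gamma$-invariant.

It is also nonempty. The axiom of choice holds in $V^B$, so by \eqref{table}
there is a name for a function which assigns to each pair $(F,z)$ an ultrafilter
$\U(F,z)\supseteq F_z$ obeying all the entries of $P$. The homomorphism onto $B$
that fixes $B$ and sends $[F,z,r]$ to $\bv{r\in\U(F,z)}$ pulls $\mu$ back to a
member of $\M$.

Let $B'$ be the completion with respect to an invariant member of $\M$.
Properties (S2) and (S3) hold because the symbol $[F,z,r]$ mentions only
countably many events of $B$.
\end{proof}

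This extension is good provided that $B$, and not just $D$, was marked. The
other two extensions will arrange this. The next one adds representatives for
all the replicas that have to be considered.

\begin{proposition}\label{naming}
Every good system has an extension, with the same $D$, $P$ and frozen rows,
whose algebra $B'$ has the following property. For every $\xi$ and every
$\Gamma_\xi$-replica $u$ in a $\Gamma_\xi$-algebra extending $B'$,
$$\alg_B(u)\ \le\ \sup\{\bv{u=u'}\mid u'\text{ is a $\Gamma_\xi$-replica in }B'\}.$$
\end{proposition}

\begin{proof}
Let $T_\xi$ be the set of finitely additive maps $\kappa$, of total mass $1$,
from the clopen subsets of $2^{(I\cup W_\xi)\times\omega}$ to the nonnegative
elements of $L^\infty(B)$, such that $g\kappa(X)=\kappa(gX)$ for all
$g\in\Gamma_\xi$. We regard the sets $T_\xi$ as pairwise disjoint. For
$\eta\ne\xi$, the group $\Gamma_\eta$ acts on $T_\xi$ by
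$(h\kappa)(X)=h(\kappa(X))$.

Form $B'$ by adjoining to $B$ arrays $u^{\kappa,k}$, for
$\kappa\in\bigcup_\xi T_\xi$ and $k\in\omega$, which are conditionally
independent given $B$, and where $u^{\kappa,k}$ has conditional law $\kappa$.
For $\kappa\in T_\xi$, let $\Gamma_\xi$ act so that $u^{\kappa,k}$ is a replica,
and let each $h\in\Gamma_\eta$ with $\eta\neq\xi$ send $u^{\kappa,k}$ to
$u^{h\kappa,k}$. These actions commute and preserve the measure.

The events in row $i$ of $u^{\kappa,k}$ have $\xi$-support $\{i\}\cap I$. Since
$W_\xi$ is countable, there are only countably many $\Gamma_\xi$-orbits of
clopen sets. So $\kappa$ is determined within $T_\xi$ by countably many elements
of $L^\infty(B)$. This gives (S2) for $\eta\ne\xi$, as well as (S3).

Finally, let $u$ be as in the statement, and let $\kappa\in T_\xi$ be its
conditional law given $B$. Almost surely, every atom of the conditional law of
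$u_v$ occurs among the independent samples $u^{\kappa,k}_v$. The conclusion
follows from \eqref{onerow}.
\end{proof}

The third extension is the main step. It adds a batch of rows on which the
replicas that are new over $D$ take the value $e$.

\begin{proposition}\label{freeze}
Given a good system and $\xi<\omega_1$, there is a good extension whose only new
rows form one countably infinite batch $W^*$ of $W'_\xi$, and which has the
following property. Every $\Gamma_\xi$-replica $u$ in $B$ extends to a
$\Gamma'_\xi$-replica $u'$ in $B'$ such that, outside the event $\alg_D(u)$, we
have $u'_w=e$ for all $w\in W^*$.
\end{proposition}

\begin{proof}
We first add $W^*$ as a set of free rows, and then we change the measure.

\smallskip
\emph{Step 1: adding the rows.}
Let $\Gamma^+$ be defined like $\Gamma_\xi$, with $I\cup W^*$ as the set of free
rows. Then $\Gamma_\xi\le\Gamma'_\xi\le\Gamma^+$. Fix injections
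$\theta_i:W^*\to I$, for $i<\omega_1$, with pairwise disjoint ranges. For
$g\in\Gamma^+$, let $g^{(i)}\in\Gamma_\xi$ be obtained from $g$ by renaming each
row $w\in W^*$ as $\theta_i(w)$. This makes sense for all but finitely many $i$.

Embed $B$ diagonally in its metric ultrapower by a uniform ultrafilter on
$\omega_1$, which is a probability algebra. Let $\Gamma^+$ act on the ultrapower
by $g[b_i]=[g^{(i)}b_i]$, and let the groups $\Gamma_\eta$, $\eta\ne\xi$, act
coordinatewise. These actions commute and extend the given ones. Let $B^+$ and
$D^+$ be the subalgebras generated by $\Gamma^+B$ and $\Gamma^+D$.

An event of $B$ that is fixed by $\Gamma_\xi$ is fixed by $\Gamma^+$. An event
$b\in B$ with $\xi$-support $S$ is fixed by every element of $\Gamma^+$ that
leaves the rows in $S\cup W_\xi$ unchanged. By conjugation, for $g\in\Gamma^+$
the event $gb$ has a support with respect to $\Gamma'_\xi$, namely $S$ together
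with the rows of $I$ involved in $g$. So $B^+$ satisfies (S2) and (S3) for the
new group $\Gamma'$.

For countable $S\subseteq I$ and finite $E\subseteq W^*$, let $B(S,E)$ be
generated by the events $gb$, where $b\in B$ has $\xi$-support $S$ and
$g\in\Gamma^+$ involves only rows in $S\cup E\cup W_\xi$. Define $D(S,E)$ in the
same way, with $b\in D$. These are directed families of subalgebras that generate
$B^+$ and $D^+$.

Call $\tau\in\Gamma^+$ an \emph{exchange for $(S,E)$} if it swaps the rows of $E$
with the rows of some subset of $I\setminus S$, and does nothing else. For $g$
and $b$ as above, we have $\tau b=b$ and $\tau g\tau\in\Gamma_\xi$. Hence
\begin{equation}\label{exchange}
\tau(gb)=(\tau g\tau)b,\qquad \tau B(S,E)\subseteq B,\qquad
\tau D(S,E)\subseteq D.
\end{equation}
In particular, any finitely many entries of $P^+=\Gamma^+P$ are sent to entries
of $P$ by a suitable exchange. So $P^+$ is a table on $D^+$.

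Each $\Gamma_\xi$-replica $u$ in $B$ extends to a $\Gamma^+$-replica $u^+$, with
new rows $u^+_w=[u_{\theta_i(w)}]$. The row $u^+_w$ is the image of $u_v$ under
the transposition of $v$ and $w$. So $u^+$ is in $B^+$, and it is in $D^+$ if $u$
is in $D$.

\smallskip
\emph{Step 2: changing the measure.}
Let $\M$ be the set of finitely additive probability measures $m$ on $B^+$ such
that:
\begin{itemize}
\item[(i)] $m=\mu$ on $D^+$, and $m=\mu$ on $gB$ for every $g\in\Gamma'_\xi$;
\item[(ii)] $m\big(\bv{u^+_w(j)\ne e(j)}\setminus\alg_D(u)\big)=0$ for all
$\Gamma_\xi$-replicas $u$ in $B$, all $w\in W^*$ and all $j\in\omega$.
\end{itemize}
The set $\M$ is compact and convex. It is invariant under $\Gamma'_\xi$, because
this group fixes $\alg_D(u)$ and permutes the rows $u^+_w$, $w\in W^*$. It is
invariant under $\Gamma_\eta$ for $\eta\ne\xi$, because this group preserves $B$
and $D$ and permutes the $\Gamma_\xi$-replicas.

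We claim that $\M$ is nonempty. By compactness, it suffices to satisfy (i)
together with the instances of (ii) for finitely many replicas $u^1,\ldots,u^l$,
for $w$ in a finite set $E$, and for $j<n$. The events $\bv{u^k=u^{k'}}$ and
$\alg_D(u^k)$ generate a finite partition into $\Gamma_\xi$-invariant events. On
a piece $b$, list without repetitions those $u^k$ for which $b\wedge\alg_D(u^k)=0$,
and let $k(b)$ be the length of the list. Define $\rho\in L^\infty(B^+)$ on $b$
by
$$\rho\ =\ \begin{cases}
2^{k(b)|E|n}&\text{if $(u^k)^+_w(j)=e(j)$ for all listed $u^k$, all $w\in E$,
all $j<n$,}\\
0&\text{otherwise.}\end{cases}$$
The measure $\rho\,d\mu$ satisfies the chosen instances of (ii). Notice that if
$\tau$ is an exchange for $(S,E_1)$ with $E_1\supseteq E$, then $\tau\rho$ is
defined by the same formula as $\rho$, with the rows
$\tau E\subseteq I\setminus S$ in place of $E$. We check (i) in three cases.

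If $a\in D(S,E_1)$ with $E_1\supseteq E$, then $\tau a\in D$ by \eqref{exchange}.
Lemma \ref{fresh}(1), applied on each piece $b$, gives
$$\E[\rho\one_a]=\E[(\tau\rho)\one_{\tau a}]=\mu(a).$$
Such events $a$ are dense in $D^+$, so $\rho\,d\mu$ agrees with $\mu$ on $D^+$.

If $a\in B$ has $\xi$-support $S$, let $\tau$ be an exchange for $(S,E)$. The
events $a\wedge b$ are invariant under $G_{I\setminus S}$. By \eqref{onerow},
the listed replicas remain distinct on $b$ when restricted to $I\setminus S$. So
Lemma \ref{indep}, applied to $G_{I\setminus S}$, gives
$\E[\rho\one_a]=\E[(\tau\rho)\one_a]=\mu(a)$.

If $a\in B$ and $g\in\Gamma'_\xi$, then $g^{-1}\rho$ has the same form as $\rho$,
with another finite subset of $W^*$ in place of $E$. By the previous case,
$\E[\rho\one_{ga}]=\E[(g^{-1}\rho)\one_a]=\mu(ga)$. This proves the claim.

Now pick a $\Gamma'$-invariant $m\in\M$, and let $B'$ be the completion of
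$(B^+,m)$. By (i), both $B$ and $D^+$ embed in $B'$. Let $D'$, $P'$ and $u'$ be
the images of $D^+$, $P^+$ and $u^+$, and extend $c^\xi$ to $(c^\xi)'$. The
definition of a replica involves only clopen sets, so each $u'$ is a
$\Gamma'_\xi$-replica. By Remark \ref{transfer}, $P'$ is a table. Thus we have
an extension of the given system, and by (ii) the replicas $u'$ have the
required values.

\smallskip
\emph{Step 3: the extension is good.}
We identify $D'$ with $D^+$. For $\eta\ne\xi$, the algebra $D(S,E)$ is
$\Gamma_\eta$-invariant, and an exchange maps it $\Gamma_\eta$-equivariantly
into $D$. So $D^+$ is a marked $\Gamma_\eta$-algebra by Remark \ref{marked}.

To deal with $\xi$, we show that every event $a\in D^+$ fixed by all finitary
permutations of $W^*$ belongs to $D$. Choose $a_0\in D(S,E)$ within
$\varepsilon$ of $a$. Let $\pi$ be a finitary permutation of $W^*$ with
$\pi E\cap E=\emptyset$, and let $\tau$ be an exchange for $(S,E)$. Then $\tau$
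fixes $\pi a_0\in D(S,\pi E)$, so
$$\mu(\tau a_0\triangle\pi a_0)=\mu(a_0\triangle\pi a_0)\le2\varepsilon.$$
Thus $a$ is within $3\varepsilon$ of $\tau a_0\in D$, and hence $a\in D$.

Now let $u$ be a $\Gamma'_\xi$-replica in a $\Gamma'_\xi$-algebra extending
$D^+$, and let $v\in I$. The finitary permutations of $W^*$ fix $u_v$, so they
fix its conditional law given $D^+$. This law is therefore $D$-measurable, and
$\alg_{D^+}(u)=\alg_D(u)$. The restriction of $u$ to $I\cup W_\xi$ is a
$\Gamma_\xi$-replica and $D$ is marked, so this event is below
$\sup_{w\in W_\xi}\bv{u_w=e}$.
\end{proof}

\begin{corollary}\label{marking}
Every good system has a good extension whose whole algebra is a marked
$\Gamma_\xi$-algebra for every $\xi$.
\end{corollary}

\begin{proof}
By a \emph{round} we mean one application of Proposition \ref{naming}, followed
by an application of Proposition \ref{freeze} for each $\xi<\omega_1$ in turn,
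with limits taken at limit stages. Perform $\omega$ rounds and take the limit.
Each round adds one countable batch to each $W_\xi$, so all the systems obtained
are good. Let $B_n$ be the algebra at the start of round $n$, and let $B_\omega$
be the final algebra.

Fix $\xi$, a row $v\in I$, and a $\Gamma_\xi$-replica $u$ in an algebra extending
$B_\omega$. By Lemma \ref{fresh}(2),
$\alg_{B_\omega}(u)=\sup_n\alg_{B_n}(u)$. The event $\alg_{B_n}(u)$ is covered by
events $d=\bv{u_v=u^*_v}$, where $u^*$ is a replica provided by Proposition
\ref{naming} in round $n$. It suffices to show that each such $d$ is below
$\sup_w\bv{u_w=e}$.

Consider the moment in round $n$ when Proposition \ref{freeze} is applied to
$\xi$, and let $D$ be the distinguished subalgebra just before. We have
$d\wedge\alg_D(u^*)\le\alg_D(u)$, and $D$ is marked, so this part of $d$ is as
required. On $d\setminus\alg_D(u^*)$, the extension of $u^*$ equals $e$ on the
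new batch. By \eqref{onerow}, so does $u$.
\end{proof}

\begin{theorem}\label{system}
There is a system in which $B=D$, the table $P$ is full, and for every $\xi$,
every $\Gamma_\xi$-replica $u$ in $B$ satisfies
$\sup_{w\in W_\xi}\bv{u_w=e}=1$.
\end{theorem}

\begin{proof}
Starting from Example \ref{start}, build a chain of good systems of length
$\omega_1$. At successor stages apply Corollary \ref{marking} and then
Proposition \ref{answer}. At limit stages take limits.

In the limit of the whole chain, every real of $B$ appears at some stage. Hence
$B=D$ and $P$ is full. By Remark \ref{marked}, $B$ is a marked
$\Gamma_\xi$-algebra for every $\xi$. It remains to note that $\alg_B(u)=1$ for
every replica $u$ in $B$.
\end{proof}

\medskip
\section{A model without idempotents}

\begin{proof}[Proof of the Main Theorem]
Take the system of Theorem \ref{system}. The normal subgroups
$H_\xi=\bigoplus_{\eta\ge\xi}\Gamma_\eta$ generate a countably complete normal
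filter of subgroups of $\Gamma$. Let $M$ be the corresponding symmetric
extension of $V$ by $B$. It is a model of \textsf{ZF}, and by (S3) it contains
all the reals of the full generic extension.

\smallskip
(1) The forcing is ccc and the filter of subgroups is countably complete. So
\textsf{DC} holds in $M$, by \cite[\S3]{ka}.

\smallskip
(2) Let $\dot K$ be a hereditarily symmetric name for a nontrivial Boolean
algebra, fixed by $H=H_\xi$. Let $\dot U$ be a name, not necessarily symmetric,
for an ultrafilter of $\dot K$. Let $\nu$ be a left invariant mean on $H$. Fix
an $H$-invariant set of hereditarily symmetric names that contains a name for
each element of $\dot K$. For $a$ in this set, define $m(a)\in L^\infty(B)$ by
$$\E[m(a)\one_b]\ =\ \int_H\mu\big(b\wedge\bv{a\in g\dot U}\big)\,d\nu(g)
\qquad(b\in B).$$

Each $g\dot U$ is a name for an ultrafilter of $\dot K$. Therefore
$0\le m(a)\le1$, we have $m(a)=1$ on $\bv{a=1}$, and $m(a)=m(a')$ on
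$\bv{a=a'}$. Likewise $m(a'')=m(a)+m(a')$ on the event that $a''$ is the
disjoint join of $a$ and $a'$. Reading $m(a)$ as a name for a real number, we
obtain a name for a finitely additive probability measure on $\dot K$.

By left invariance, $h\,m(a)=m(ha)$ for all $h\in H$. So this name is
hereditarily symmetric, and \textsf{HB} holds in $M$ by \cite{lu}.

\smallskip
(3) Every filter on $\N$ in $L(\R)$ is $F_z$ for some $F\in\Phi$ and some real
$z$ of $B$. Since $P$ is invariant, the name \eqref{name} is fixed by every
element of $\Gamma$ that fixes $z$. So it is hereditarily symmetric, and it names
an ultrafilter extending $F_z$.

\smallskip
(4) First let $\V\in M$ be an ultrafilter that contains $2^n\N$ for all $n$.
Choose a name $\dot\V$ for it that is fixed by some $\Gamma_\xi$. Let $b$ be the
event that $\dot\V$ is an ultrafilter containing all the sets $2^n\N$. Then $b$
is $\Gamma_\xi$-invariant and belongs to the generic filter.

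Write $c=c^\xi$, and let $\sigma$ be the shift of arrays, given by
$(\sigma y)_i(j)=y_i(j+1)$. Define an array $x$ in $B$ by putting $x=c$ outside
$b$, and
$$x\ =\ \lim_{m\to\dot\V}\sigma^m(c)\qquad\text{on }b.$$
Each $g\in\Gamma_\xi$, as a map of arrays, is continuous and commutes with
$\sigma^{2^n}$ for some $n$. As an automorphism of $B$, it fixes $b$ and
$\dot\V$, and it sends $c$ to $g^{-1}(c)$. So on $b$ it sends $x$ to
$$\lim_{m\to\dot\V}\sigma^m(g^{-1}(c))\ =\
\lim_{m\to\dot\V}g^{-1}(\sigma^m(c))\ =\ g^{-1}(x).$$
Thus $x$ is a $\Gamma_\xi$-replica.

By Theorem \ref{system}, in the generic extension $x_w=e$ for some
$w\in W_\xi$. Let $A=\{m\in\N\mid c_w(m)=1\}$, a set in $M$. For each
$j\in\omega$ we have $A-j\in\V$ if and only if $x_w(j)=1$, that is, if and only
if $j=0$. So $A$ is as required.

Now let $\V\in M$ be an arbitrary ultrafilter on $\N$, and let $k_n$ be the
residue modulo $2^n$ whose class belongs to $\V$. The sets
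$\{m\mid m\equiv-k_n\bmod 2^n\}$ generate a filter in $L(\R)$. By (3) it extends
to an ultrafilter $\W$. Then $\V\oplus\W$ contains all the sets $2^n\N$, so by the
previous case there is $A\in\V\oplus\W$ with $A-n\notin\V\oplus\W$ for all
$n\in\N$. This means that $A_\W\in\V$, while $A_\W-n=(A-n)_\W\notin\V$ for all
$n\in\N$.
\end{proof}

\begin{corollary}
In $M$, we have $\U\oplus\V\ne\V$ for all $\U,\V\in\beta\N$. Hence
$(\beta\N,\oplus)$ has no idempotents, no finite sub-semigroups and no minimal
left ideals. In particular, if \textsf{ZF} is consistent, then
$$\textsf{ZF}+\textsf{DC}+\textsf{HB}+\text{``there is a non-principal
ultrafilter on $\N$''}$$
does not prove that there is an idempotent ultrafilter on $\N$.
\end{corollary}

\begin{proof}
If $A\in\V$ is as in (4), then $A_\V=\emptyset$, so $A\notin\U\oplus\V$. A finite
semigroup contains an idempotent. If $L$ is a minimal left ideal and $\V\in L$,
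then $\V\in L=\beta\N\oplus\V$.
\end{proof}

\medskip
\section{Final remarks and open questions}

The construction in \cite{dt} starts from a function that selects an ultrafilter
above each additive filter. Such a function yields a selection for all filters
on $\N$. Indeed, if $\F$ contains a finite set, one selects the principal
ultrafilter at $\min\bigcap\F$. Otherwise one may assume that $\F$ contains the
cofinite sets. Let $v_2$ be the $2$-adic valuation. The sets
$\{m\mid v_2(m)\in X\}$, for $X\in\F$, generate a filter $\F'$ with
$\F'\subseteq\F'\oplus\F'$. So $\F'$ is additive, and $v_2$ maps every
ultrafilter above $\F'$ to an ultrafilter above $\F$.

The next result shows that this starting point is not available from
$\textsf{UT}(\N)$, even when the conclusion of \cite{dt} holds.

\begin{theorem}
If \textsf{ZF} is consistent, then so is $\textsf{ZF}+\textsf{UT}(\N)$ together
with the following two statements: every additive filter extends to an
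idempotent ultrafilter; there is no function that selects an ultrafilter above
each filter on $\N$.
\end{theorem}

\begin{proof}
Over $L$, add by finite conditions Cohen reals $a_i$ and bits $s_n(i)$, for
$i,n\in\omega$. Let $A=\{a_i\mid i\in\omega\}$ and $X_n=\{a_i\mid s_n(i)=1\}$.
Take the group generated by the permutations of the indices $i$, the finitary
permutations of the indices $n$, and the flips of single bits $s_n(i)$. For
finite $E\subseteq\omega$ and $k\in\omega$, let $\mathrm{fix}(E,k)$ consist of
the automorphisms that fix each $i\in E$ and each $n<k$, and that flip no bit
$s_n(i)$ with $n<k$. These subgroups generate a normal filter. Let $N$ be the
symmetric extension.

Let $N_k\subseteq N$ be the basic Cohen model built on the Cohen reals
$$\langle s_0(i),\ldots,s_{k-1}(i)\rangle^\frown a_i,\qquad i\in\omega.$$
It satisfies the full Ultrafilter Theorem by \cite{hl}.

Suppose that a name for a real is fixed by $\mathrm{fix}(E,k)$. Using flips and
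permutations, one sees that its digits are decided by the reals $a_i$ and the
finitely many bits $s_n(i)$ with $i\in E$ and $n<k$. So $N$ and all the $N_k$
have the same reals, namely those in the models $L[a_i:i\in E]$.

Now let $\dot Y$ name a set of reals and be fixed by $\mathrm{fix}(E,k)$. Let
$\dot r$ be a name for a real that involves only finitely many $a_i$. The flips
of the bits $s_n(i)$ with $n\ge k$ fix both names, so these bits can be deleted
from any condition that decides $\dot r\in\dot Y$. Hence every set of reals in
$N$ belongs to some $N_k$. It follows that $\textsf{UT}(\N)$ holds in $N$.
Moreover, an additive filter of $N$ belongs to some $N_k$ and is additive there,
so it extends to an idempotent by \cite{dt}.

Suppose that $N$ contains a selection function. Fix a definable independent
family $(J_r)_{r\in2^\omega}$ of subsets of $\N$. For $X\subseteq A$, let $\F_X$
be the filter generated by the sets $J_a$ for $a\in X$ and $\N\setminus J_a$ for
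$a\in A\setminus X$. If $X\ne Y$, then an ultrafilter above $\F_X\cap\F_Y$
extends exactly one of $\F_X$ and $\F_Y$. So $N$ contains a choice function
$\Psi$ on the two-element subsets of $\mathcal P(A)$.

Let $\mathrm{fix}(E,k)$ fix a name for $\Psi$. Choose distinct $n,n'\ge k$ such
that $s_n$ and $s_{n'}$ agree on $E$. Let $p$ be a condition that decides these
bits and forces, say, $\Psi(\{X_n,X_{n'}\})=X_n$. Let $\pi\in\mathrm{fix}(E,k)$
exchange $n$ and $n'$, and move the indices $i\notin E$ mentioned by $p$ to
indices not mentioned by $p$. Then $\pi p$ is compatible with $p$ and forces
$\Psi(\{X_n,X_{n'}\})=X_{n'}$. This is impossible, since $X_n\ne X_{n'}$ is
forced.
\end{proof}

The restriction to $L(\R)$ in the Main Theorem enters through Lemma \ref{local},
which guarantees that a table remains a table after new rows are frozen. A
filter defined from the ultrafilters that we add may distinguish frozen rows
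from free ones, and our argument does not apply to such a filter. So we leave the
following questions open.

\begin{enumerate}
\item Does $\textsf{ZF}+\textsf{UT}(\N)$ prove that there is an idempotent
ultrafilter on $\N$?

\smallskip
\item Does $\textsf{ZF}+\textsf{UT}(\N)$ prove that $\U\oplus\V=\V$ has a
solution in $\beta\N$?

\smallskip
\item In \textsf{ZF}, does a solution of $\U\oplus\V=\V$ yield an idempotent
ultrafilter?
\end{enumerate}

\end{document}
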